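# A short proof of the Kharroubi–Lim–Mastrolia theorem on regulating a renewable resource

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharroubi, Lim and Mastrolia constructed almost optimal taxes for a regulator facing a risk-averse harvester, first for bounded competition and then for logistic growth. We give a short proof of both results. It uses no backward SDE, no smoothing of the Hamiltonian, no quasilinear PDE theory and no stability estimates for SDEs. The starting point is that effort is bounded, so the sensitivity of a tax can be clipped at a fixed level without changing the effort it induces. This also yields an exactly optimal tax, whose existence was left open. Finally, we show that the original feedback formula needs a correction when the effort constraints bind.

## 1. The model

Fix $T,\lambda,\sigma,\gamma,X_0>0$, $R<0$, and $A=[-\underline M,\overline M]$ with $\underline M,\overline M\ge0$. Let $W$ be a Brownian motion with its augmented filtration. The population solves
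$$dX_t=X_t(\lambda-\mu(X_t))\,dt+\sigma X_t\,dW_t,$$
where $\mu\ge 0$ is such that there is a unique strong solution. The price $p$ and the terminal cost $f$ are Borel functions with $0\le xp(x)\le P$ and $f(X_T)\in L^2$. Let $\Pi$ be the projection onto $A$, and put
$$q_t=X_tp(X_t),\quad \kappa=\gamma\sigma^2,\quad \tilde R=\gamma^{-1}\log(-R),\quad M=\underline M\vee\overline M,\quad K=M+P.$$
Controls and integrands are predictable, and are identified when equal $dt\otimes d\mathbb P$-a.e. We write $Z\in\mathbb H^2$ if $\mathbb E\int_0^TZ_t^2dt<\infty$.

An *effort* is an $A$-valued process $\alpha$. It defines the measure $d\mathbb P^\alpha=H^\alpha_T\,d\mathbb P$, where $H^\alpha$ is the stochastic exponential of $-\int\alpha\,dW/\sigma$. Under $\mathbb P^\alpha$, the process $W^\alpha=W+\int\alpha\,dt/\sigma$ is a Brownian motion.

A *tax* is an $\mathcal F_T$-measurable random variable $\xi$. With $r(q,a)=qa-a^2/2$, the agent's value is
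$$V_A(\xi)=-\inf_\alpha\mathbb E^\alpha[\Gamma^\alpha(\xi)],\qquad \Gamma^\alpha(\xi)=\exp\Big(\gamma\xi-\gamma\int_0^Tr(q_t,\alpha_t)\,dt\Big).$$
A minimiser is a *best response*. The tax is *admissible* if $V_A(\xi)\ge R$ and $\mathbb Ee^{\gamma'|\xi|}<\infty$ for some $\gamma'>2\gamma$. The regulator's payoff and value are
$$V^P(\xi)=\sup_{\alpha\text{ best response}}\mathbb E^\alpha[\xi-f(X_T)],\qquad V=\sup_{\xi\text{ admissible}}V^P(\xi).$$
A tax is *$\delta$-optimal* if it is admissible and $V\le V^P(\xi)+\delta$.

**Taxes with a given sensitivity.** The maximum $\phi(q,z)=\max_{a\in A}\{r(q,a)+az\}$ is attained only at $a=\Pi(q+z)$. For $y\in\mathbb R$ and $Z$ with $\int_0^TZ_t^2dt<\infty$ a.s., set
$$\xi^{y,Z}=y+\int_0^T\Big(\phi(q_t,Z_t)-\frac\kappa2Z_t^2\Big)dt+\int_0^T\sigma Z_t\,dW_t. \tag{1}$$
Write $\xi^Z=\xi^{\tilde R,Z}$ and $\alpha^Z_t=\Pi(q_t+Z_t)$. Since $\sigma\,dW=dX/X-(\lambda-\mu(X))\,dt$, the $\xi^Z$ are the taxes used in [KLM].

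**The HJB equation.** For $q\in[0,P]$ and $d,z\in\mathbb R$, put
$$\ell(q,z)=r(q,\Pi(q+z))-\frac\kappa2z^2,\qquad L(q,d,z)=\ell(q,z)-d\,\Pi(q+z),\qquad h(q,d)=\sup_{z}L(q,d,z).$$
In the variable $y=\log x$, let
$$b(y)=\lambda-\sigma^2/2-\mu(e^y),\qquad \bar q(y)=e^yp(e^y),\qquad F(y)=-f(e^y).$$
The regulator's equation on $Q=[0,T]\times\mathbb R$ is
$$\partial_tw+\mathcal H(y,\partial_yw,\partial_{yy}w)=0,\qquad w(T,\cdot)=F, \tag{2}$$
where $\mathcal H(y,d,d_2)=\frac{\sigma^2}2d_2+b(y)d+h(\bar q(y),d)$.

Let $C^{\nu/2,\nu}(Q)$ be the space of bounded functions that are $\nu/2$-Hölder in $t$ and $\nu$-Hölder in $y$. We write $w\in C^{1+\nu/2,2+\nu}(Q)$ if $w,\partial_yw,\partial_{yy}w,\partial_tw$ all belong to it. Our regularity hypothesis is:

**(H)** $b$ and $\bar q$ are bounded and Lipschitz. The functions $F,F',F''$ are bounded, and $F''$ is $\nu$-Hölder for some $\nu\in(0,1)$.

Hypothesis (H′) of [KLM] asks in addition that $b,\bar q\in C^{1+\nu}$.

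## 2. Results

### Previous work

We refer to the arXiv text of Kharroubi, Lim and Mastrolia [KLM]. Their main result has two parts.

* Under (H′), they construct $\mathcal H_\varepsilon$ with $\sup|\mathcal H_\varepsilon-\mathcal H|\le\varepsilon$ for which (2) has a unique classical solution $w_\varepsilon$. From $w_\varepsilon$ they derive a $2T\varepsilon$-optimal tax [KLM, §4.1].
* For $\mu(x)=x$ and bounded continuous $f$, they stop the sensitivities obtained in truncated models and get asymptotically $2T\varepsilon$-optimal taxes [KLM, §4.2].

They remark that an optimal tax might not exist, because of the exponential integrability requirement.

We know of no other proof of this result. The closest general results are the following.

* Cvitanić, Possamaï and Touzi [CPT] reduce contracting problems to control problems using backward SDEs (BSDEs).
* Hernández Santibáñez [HS] treats exponential agents and a risk-neutral principal. Under additional assumptions he obtains optimal contracts through the regularity of viscosity solutions.
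* Kršek and Possamaï [KP] prove existence in a relaxed formulation, by compactness.
* Huang and Touzi [HT] start from [CPT] and solve the principal's problem by a second BSDE. It is Lipschitz for a risk-neutral agent, and quadratic when both parties have exponential utility.

### The theorem

Lemma 1 below shows that $L(q,d,\cdot)$ is maximised at
$$\hat z(q,d)=\begin{cases}z_1&\text{if }L(q,d,z_1)\ge L(q,d,0),\\ 0&\text{otherwise,}\end{cases}\qquad\text{where } z_1=\Pi\Big(q-\frac d{1+\kappa}\Big)-q. \tag{3}$$

**Theorem 1.**

**(a)** *Under (H), equation (2) has a unique solution in $C^{1+\nu/2,2+\nu}(Q)$. Thus one may take $\mathcal H_\varepsilon=\mathcal H$ in (b).*

**(b)** *Assume (H). Let $\varepsilon\ge0$ and $\sup|\mathcal H_\varepsilon-\mathcal H|\le\varepsilon$. Let $w_\varepsilon\in C^{1,2}(Q)$, with $\partial_yw_\varepsilon$ bounded, solve (2) with $\mathcal H_\varepsilon$ in place of $\mathcal H$. Put $D_t=\partial_yw_\varepsilon(t,\log X_t)$. Let $Z_t$ be $\hat z(q_t,D_t)$, or any other predictable maximiser of $L(q_t,D_t,\cdot)$. Then $|Z|\le K$ and $\xi^Z$ is $2T\varepsilon$-optimal.*

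**(c)** *Let $\mu(x)=x$, let $f$ be bounded and continuous, and let $\varepsilon\ge0$. Suppose that:*

* *$y\mapsto\mu_n(e^y)$ is bounded and Lipschitz, and $\mu_n(x)=x$ for $0<x\le e^n$;*
* *the $f_n$ are uniformly bounded and converge to $f$ pointwise on $(0,\infty)$;*
* *each $Z^n$ is a bounded process whose tax is $2T\varepsilon$-optimal in the model $(\mu_n,f_n)$.*

*Put $\tau_n=\inf\{t:X_t\ge e^n\}$ and $\tilde Z^n=Z^n\mathbf 1_{[0,\tau_n]}$. Then $V<\infty$, the taxes $\xi^{\tilde Z^n}$ are admissible, and*
$$\limsup_{n\to\infty}\big(V-V^P(\xi^{\tilde Z^n})\big)\le2T\varepsilon .$$
*If $\bar q$ is Lipschitz, the $f_n$ can be chosen so that (a) and (b) supply such $Z^n$.*

This contains both parts of the result of [KLM], under weaker hypotheses and with $\varepsilon=0$ allowed. In particular, (b) applies to their $w_\varepsilon$, and (c) to their $\mu_n$ and $f_n$. In (a) we read their space $C^{2+\nu}(Q)$ in the usual parabolic sense.

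**A necessary correction.** In [KLM] the sensitivity is printed as $-D_t/(1+\kappa)$, and the proof asserts that this maximises $L(q_t,D_t,\cdot)$. Whenever it does, (b) gives their statement verbatim. This is the case if $q_t\le\overline M$ and $q_t-D_t/(1+\kappa)\in A$. In general it is not a maximiser, and Section 5 shows that the statement with the printed formula is false. Formula (3) repairs it.

### What is new

The main contribution is the proof, all of which is in Section 3.

| Step | In [KLM] | Here |
|---|---|---|
| Reduction to a control problem | BSDE existence, comparison, strict comparison and a quadratic-BSDE estimate | One identity and martingale representation |
| Admissible sensitivities | A class defined by exponential moments, compared across models | Bounded processes, by clipping |
| Classical solution | Piecewise smoothing of $\mathcal H$, then the quasilinear theory of [OK] | One contraction for the heat equation |
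| Logistic case | SDE comparison, tail bounds, and $L^2$ convergence of states, densities and taxes | One stopping inequality, used twice |

Beyond basic stochastic calculus and Banach's fixed point theorem, the only result quoted in Section 3 is the Schauder theorem for the constant-coefficient heat equation.

The individual tools are classical. Lemma 2 uses the martingale method of [HM, SS, S]. Lemma 3 is the usual verification argument, as in [KLM]. The contraction is the standard construction of mild solutions.

Section 4 also settles the existence question.

**Theorem 2.** *In the model of Section 1, without (H), there is an optimal tax $\xi^Z$ with $|Z|\le K$. This includes logistic growth with any bounded Borel cost.*

## 3. Proof of Theorem 1

Put $c=e^{M^2T/(2\sigma^2)}$. We have $(H_t^\alpha)^2=H_t^{2\alpha}\exp(\int_0^t\alpha_s^2ds/\sigma^2)$. So for every stopping time $\theta\le T$, Cauchy–Schwarz gives
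$$\mathbb E^\alpha\big[|\zeta|\,\big|\,\mathcal F_\theta\big]\le c\,\mathbb E\big[\zeta^2\,\big|\,\mathcal F_\theta\big]^{1/2}. \tag{4}$$
In particular, if $D\in\mathbb H^2$ then $\mathbb E^\alpha(\int_0^TD_t^2dt)^{1/2}<\infty$, so $\int D\,dW^\alpha$ is a $\mathbb P^\alpha$-martingale.

### 3.1. Clipping

Let $\bar z$ be the projection of $z$ onto $[-K,K]$. For $q\in[0,P]$ we have $q+K\ge\overline M$ and $q-K\le-\underline M$. Therefore
$$\Pi(q+\bar z)=\Pi(q+z),\qquad \ell(q,\bar z)=\ell(q,z)+\frac\kappa2(z^2-\bar z^2). \tag{5}$$
Since $0\in A$, we also have
$$\ell(q,z)\le P^2/2,\qquad \ell(q,0)=\max_{a\in A}r(q,a)\ge0. \tag{6}$$

**Lemma 1.** *The point $\hat z(q,d)$ maximises $L(q,d,\cdot)$, and every maximiser lies in $[-K,K]$. Moreover $0\le h(q,0)\le P^2/2$ and*
$$|h(q,d)-h(q',d')|\le M|d-d'|+(2M+P+|d|)\,|q-q'|.$$

*Proof.* On the interval $I=A-q$ we have $L=q^2/2-dq-dz-(1+\kappa)z^2/2$, which is largest at $z_1$. On each of the two closed half-lines adjoining $I$, $L$ is a constant minus $\kappa z^2/2$. There it is largest either at $0$ or at the endpoint, which lies in $I$. So $\hat z$ is a maximiser.

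The next two claims follow from (5) and (6). Since $\Pi$ is 1-Lipschitz and bounded by $M$, the last inequality holds for $L(\cdot,\cdot,z)$ for each $z$. It therefore holds for the supremum. ∎

### 3.2. Bounded sensitivities suffice

For any $Z$, define
$$J(Z)=\mathbb E^{\alpha^Z}\Big[\int_0^T\ell(q_t,Z_t)\,dt-f(X_T)\Big]\in[-\infty,\infty).$$
By (4) and (6), $J$ is bounded above.

**Lemma 2.** *If $Z$ is bounded, then $\xi^Z$ is admissible, its unique best response is $\alpha^Z$, and $V^P(\xi^Z)=\tilde R+J(Z)$. Moreover*
$$V=\tilde R+\sup_{Z\text{ bounded}}J(Z)<\infty .$$

*Proof.* Given $Z$ as in (1) and an effort $\beta$, let $\mathcal E^\beta$ be the stochastic exponential of $\gamma\sigma\int Z\,dW^\beta$, and put
$$\Delta^\beta=\int_0^T\big(\phi(q_t,Z_t)-r(q_t,\beta_t)-\beta_tZ_t\big)\,dt .$$
Then $\Delta^\beta\ge0$, and $\Delta^\beta=0$ a.s. exactly when $\beta=\alpha^Z$. Substituting $\sigma\,dW=\sigma\,dW^\beta-\beta\,dt$ in (1) gives
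$$\Gamma^\beta(\xi^{y,Z})=e^{\gamma y}\,\mathcal E^\beta_T\,e^{\gamma\Delta^\beta}. \tag{7}$$

*Bounded $Z$.* Here $\xi^Z$ has all exponential moments, and $\mathbb E^\beta\mathcal E_T^\beta=1$. By (7), $\mathbb E^\beta\Gamma^\beta(\xi^Z)\ge-R$, with equality exactly when $\beta=\alpha^Z$. So $\xi^Z$ is admissible and $\alpha^Z$ is its unique best response. Also
$$\xi^Z=\tilde R+\int_0^T\ell(q_t,Z_t)\,dt+\int_0^T\sigma Z_t\,dW_t^{\alpha^Z},$$
which gives $V^P(\xi^Z)=\tilde R+J(Z)$.

*Arbitrary taxes.* Let $\xi$ be admissible and let $\alpha$ be a best response. Write $\mathbb E^\alpha\Gamma^\alpha(\xi)=e^{\gamma y}$, so that $y\le\tilde R$. By martingale representation, the positive martingale $e^{-\gamma y}\mathbb E[H_T^\alpha\Gamma^\alpha(\xi)\mid\mathcal F_t]$ is the stochastic exponential of $\int(\gamma\sigma Z-\alpha/\sigma)\,dW$ for some $Z$ with $\int_0^TZ_t^2dt<\infty$ a.s. Dividing by $H_t^\alpha$ gives
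$$\mathbb E^\alpha[\Gamma^\alpha(\xi)\mid\mathcal F_t]=e^{\gamma y}\mathcal E^\alpha_t .$$
Comparing with (7) at $t=T$, we get $\xi=\xi^{y,Z}-\Delta^\alpha$.

Now test the optimality of $\alpha$ against $\beta=\alpha^Z$. By (7),
$$e^{\gamma y}\le\mathbb E^\beta\Gamma^\beta(\xi)=e^{\gamma y}\,\mathbb E^\beta\big[\mathcal E_T^\beta e^{-\gamma\Delta^\alpha}\big].$$
As $\mathcal E^\beta_T>0$ and $\mathbb E^\beta\mathcal E_T^\beta\le1$, this forces $\Delta^\alpha=0$. Hence $\alpha=\alpha^Z$ and $\xi=\xi^{y,Z}$.

The variable $\log\mathcal E_T^\alpha=\gamma\big(\xi-y-\int_0^Tr(q_t,\alpha_t)dt\big)$ lies in $L^2(\mathbb P)$, hence in $L^1(\mathbb P^\alpha)$. Let $\theta_n=T\wedge\inf\{t:\int_0^tZ_s^2ds\ge n\}$. Since $\mathcal E^\alpha$ is a $\mathbb P^\alpha$-martingale, Jensen's inequality gives
$$\mathbb E^\alpha[\log\mathcal E^\alpha_T\mid\mathcal F_{\theta_n}]\le\log\mathcal E^\alpha_{\theta_n}. \tag{8}$$
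The right side has $\mathbb P^\alpha$-mean $-\frac{\gamma\kappa}2\mathbb E^\alpha\int_0^{\theta_n}Z_t^2dt$. Taking expectations and letting $n\to\infty$ yields $\mathbb E^\alpha\xi\le y+\mathbb E^\alpha\int_0^T\ell(q_t,Z_t)\,dt$. By (5),
$$\mathbb E^\alpha[\xi-f(X_T)]\le\tilde R+J(Z)\le\tilde R+J(\bar Z),$$
and $\bar Z$ is bounded. ∎

### 3.3. Verification: proof of (b)

**Lemma 3.** *Suppose that for some constants $u,\eta$ and some $D\in\mathbb H^2$,*
$$-f(X_T)=u-\int_0^Th(q_t,D_t)\,dt+\int_0^T\sigma D_t\,dW_t+\rho,\qquad|\rho|\le\eta\ \text{ a.s.} \tag{9}$$
*If $Z^*_t$ maximises $L(q_t,D_t,\cdot)$, then $|Z^*|\le K$ and $\xi^{Z^*}$ is $2\eta$-optimal.*

*Proof.* Lemma 1 gives $|Z^*|\le K$. For bounded $Z$ and $\alpha=\alpha^Z$, substitute $\sigma\,dW=\sigma\,dW^\alpha-\alpha\,dt$ in (9). This gives
$$J(Z)=u-\mathbb E^\alpha\int_0^T\big(h(q_t,D_t)-L(q_t,D_t,Z_t)\big)\,dt+\mathbb E^\alpha\rho .$$
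So $J(Z)\le u+\eta$ for all bounded $Z$, while $J(Z^*)\ge u-\eta$. Apply Lemma 2. ∎

In the setting of (b), we have $d\log X=b(\log X)\,dt+\sigma\,dW$ and
$$\Big|\partial_tw_\varepsilon+\frac{\sigma^2}2\partial_{yy}w_\varepsilon+b\,\partial_yw_\varepsilon+h(\bar q,\partial_yw_\varepsilon)\Big|\le\varepsilon .$$
Itô's formula for $w_\varepsilon(t,\log X_t)$ is therefore (9), with $u=w_\varepsilon(0,\log X_0)$ and $\eta=T\varepsilon$. This proves (b). ∎

### 3.4. The unsmoothed equation: proof of (a)

Let $k_s$ be the centred Gaussian density of variance $\sigma^2s$. For bounded continuous $g$ on $Q$, put
$$Sg(t,\cdot)=k_{T-t}*F+\int_t^Tk_{s-t}*g(s,\cdot)\,ds,$$
so that
$$\partial_ySg(t,\cdot)=k_{T-t}*F'+\int_t^Tk'_{s-t}*g(s,\cdot)\,ds. \tag{10}$$
We use two standard facts about the heat equation.

**(i)** *If $g\in C^{\nu/2,\nu}(Q)$, then $Sg$ is the unique solution in $C^{1+\nu/2,2+\nu}(Q)$ of $\partial_tw+\frac{\sigma^2}2\partial_{yy}w+g=0$ with $w(T,\cdot)=F$.* This is the Schauder theorem [LSU, Ch. IV, §§1–2 and Theorem 5.1].

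**(ii)** *For every bounded continuous $g$, we have $\partial_ySg\in C^{\nu/2,\nu}(Q)$.* Indeed, $\|k_s^{(j)}\|_{L^1}=C_js^{-j/2}$ by scaling, and $\partial_sk_s'=\frac{\sigma^2}2k_s'''$. So for $\theta\ge0$ and $\delta\in\mathbb R$,
$$\|k'_{s+\theta}(\cdot+\delta)-k'_s\|_{L^1}\le\frac C{\sqrt s}\min\Big(1,\frac\theta s+\frac{|\delta|}{\sqrt s}\Big)\le C\,\frac{\theta^{\nu/2}+|\delta|^\nu}{s^{(1+\nu)/2}} .$$
This is integrable at $s=0$, and it controls the change of the integral in (10) between $(t,y)$ and $(t-\theta,y+\delta)$. The additional interval $[t-\theta,t]$ contributes $O(\sqrt\theta)$. The first term of (10) is bounded and changes by $O(\sqrt\theta+|\delta|)$, since $F'$ is bounded and Lipschitz.

Now put $G(y,d)=b(y)d+h(\bar q(y),d)$. By (H) and Lemma 1, $G(\cdot,0)$ is bounded and
$$|G(y,d)-G(y',d')|\le C|d-d'|+C(1+|d|)|y-y'|. \tag{11}$$
Give $C_b(Q)$ the complete norm $\sup_Q e^{-\Lambda(T-t)}|v(t,y)|$. By (10) and (11), the map $v\mapsto\partial_yS[G(\cdot,v)]$ has Lipschitz constant at most
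$$C\int_0^\infty s^{-1/2}e^{-\Lambda s}ds=O(\Lambda^{-1/2}).$$
For large $\Lambda$ it has a unique fixed point $v$.

By (ii), $v\in C^{\nu/2,\nu}(Q)$. By (11), so is $G(\cdot,v)$. By (i), $w=S[G(\cdot,v)]$ lies in $C^{1+\nu/2,2+\nu}(Q)$, and it solves (2) because $\partial_yw=v$.

Any solution $\tilde w$ in this class equals $S[G(\cdot,\partial_y\tilde w)]$, again by (i). So $\partial_y\tilde w$ is the fixed point $v$, and $\tilde w=w$. ∎

### 3.5. Stopping: proof of (c)

Finiteness of $V$ and admissibility come from Lemma 2. Write $X^n,J_n,V_n$ for the objects of the model $(\mu_n,f_n)$. Up to time $\tau_n$, the processes $\log X$ and $\log X^n$ solve the same Lipschitz equation. So $X=X^n$ on $[0,\tau_n\wedge T]$.

Let $B$ bound $|f|$ and all $|f_n|$, and put
$$\eta_n=\sup_\alpha\mathbb E^\alpha\Big[|f_n-f|(X_T)+\big(TP^2/2+2B\big)\mathbf 1_{\{\tau_n\le T\}}\Big].$$
The paths of $X$ are bounded on $[0,T]$, so $\eta_n\to0$ by (4) and dominated convergence.

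We claim that for every bounded $Z$, with $\tilde Z=Z\mathbf 1_{[0,\tau_n]}$,
$$J_n(Z)\le J(\tilde Z)+\eta_n,\qquad J(Z)\le J_n(\tilde Z)+\eta_n. \tag{12}$$
Let $\alpha$ be the effort induced by $Z$ in model $n$, and $\beta$ the effort induced by $\tilde Z$ in the logistic model. They agree up to $\tau_n$, so $\mathbb P^\alpha=\mathbb P^\beta$ on $\mathcal F_{\tau_n\wedge T}$. Both the event $\{\tau_n\le T\}$ and the bounded variable
$$\Phi=\int_0^{\tau_n\wedge T}\ell(q_t,Z_t)\,dt-f(X_T)\mathbf 1_{\{\tau_n>T\}}$$
are measurable for this $\sigma$-field. Using the two bounds (6) after $\tau_n$, we get
$$J_n(Z)\le\mathbb E^\alpha\Big[\Phi+|f_n-f|(X_T)+(TP^2/2+B)\mathbf 1_{\{\tau_n\le T\}}\Big],$$
$$J(\tilde Z)\ge\mathbb E^\beta\big[\Phi-B\mathbf 1_{\{\tau_n\le T\}}\big]=\mathbb E^\alpha\big[\Phi-B\mathbf 1_{\{\tau_n\le T\}}\big].$$
Subtracting proves the first inequality in (12). Exchanging the two models proves the second.

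Lemma 2 and (12) now give
$$V\le V_n+\eta_n\le\tilde R+J_n(Z^n)+2T\varepsilon+\eta_n\le V^P(\xi^{\tilde Z^n})+2T\varepsilon+2\eta_n .$$
Letting $n\to\infty$ proves the bound.

For the last assertion of (c), define $f_n$ by $-f_n(e^y)=(k_{1/n}*F)(y)$. These functions are uniformly bounded and converge pointwise to $f$. All derivatives of $k_{1/n}*F$ are bounded, so model $n$ satisfies (H) when $\bar q$ is Lipschitz. This completes the proof of Theorem 1. ∎

## 4. Exact optimality and the agent's problem

Nothing in this section is needed for Theorem 1. We use the Pardoux–Peng theorem [PP] in the following form.

*Let $\zeta\in L^2(\mathcal F_T)$. Let $g_t(u,d)$ be predictable and uniformly Lipschitz in $(u,d)$, with $g_t(0,0)$ bounded. Then there are $D\in\mathbb H^2$ and a continuous adapted $U$ with $\mathbb E\sup_tU_t^2<\infty$ such that*
$$dU_t=-g_t(U_t,D_t)\,dt+\sigma D_t\,dW_t,\qquad U_T=\zeta .$$

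**Proof of Theorem 2.** Take $\zeta=-f(X_T)$ and $g_t(u,d)=h(q_t,d)$, which is allowed by Lemma 1. Then (9) holds with $\eta=0$. By Lemma 3, the tax with sensitivity $\hat z(q_t,D_t)$ is optimal. ∎

Solving a drift control problem by a BSDE is classical [EPQ], and [HT] do so for a principal. The additional point here is that $\hat z(q_t,D_t)$ is bounded even when $D$ is not. This removes the integrability obstacle raised in [KLM].

For completeness we also recover the description of the agent's response in [KLM, §3]. The BSDE below is the one used there.

**Proposition 3.** *For every admissible $\xi$ there is a unique $(y,Z)\in(-\infty,\tilde R]\times\mathbb H^2$ such that $\xi=\xi^{y,Z}$, $V_A(\xi)=-e^{\gamma y}$, and $\alpha^Z$ is the unique best response.*

*Proof.* Take $\zeta=e^{\gamma\xi}$ and $g_t(u,d)=\min_{a\in A}\{-\gamma r(q_t,a)u-ad\}$. For an effort $\beta$, put $N_t=\exp(-\gamma\int_0^tr(q_s,\beta_s)ds)$. Then
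$$d(N_tU_t)=N_t\big(-\gamma r(q_t,\beta_t)U_t-\beta_tD_t-g_t(U_t,D_t)\big)dt+\sigma N_tD_t\,dW_t^\beta .$$
So $\mathbb E^\beta\Gamma^\beta(\xi)\ge U_0$, with equality exactly when $\beta$ attains the minimum defining $g$ almost everywhere.

A predictable minimiser is $\Pi(q_t+D_t/(\gamma U_t))$ where $U_t>0$, and the better endpoint of $A$ elsewhere. For this effort, $NU$ is a martingale with positive terminal value. Hence $U>0$, and the minimiser is unique by strict convexity. Thus there is exactly one best response $\alpha$.

The proof of Lemma 2 now provides $(y,Z)$ with all the stated properties except $Z\in\mathbb H^2$. To obtain this, take $\mathbb P$-expectations in (8) and use (4):
$$-c\,\|\log\mathcal E_T^\alpha\|_{L^2(\mathbb P)}\le\gamma\,\mathbb E\int_0^{\theta_n}\Big(\alpha_tZ_t-\frac\kappa2Z_t^2\Big)dt\le\frac{\gamma TM^2}\kappa-\frac{\gamma\kappa}4\,\mathbb E\int_0^{\theta_n}Z_t^2dt .$$
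Letting $n\to\infty$ gives $Z\in\mathbb H^2$.

For any pair as in the statement, $V_A(\xi)$ determines $y$. By (7), $\mathcal E_T^\alpha=e^{-\gamma y}\Gamma^\alpha(\xi)$, which has $\mathbb P^\alpha$-mean one. So $\mathcal E^\alpha$ is the martingale with this terminal value, and it determines $Z$. ∎

## 5. The unclipped formula fails

The correction (3) is needed for every choice of the other parameters, once the terminal cost is large enough.

**Proposition 4.** *Fix data satisfying (H), with a cost $f_0$ that is not constant on $(0,\infty)$, and let $f=mf_0$. For $\varepsilon\in[0,1]$, let $w_\varepsilon$ and $D$ be as in Theorem 1(b), and put $Z^\circ=-D/(1+\kappa)$. Then*
$$V-V^P(\xi^{Z^\circ})\to\infty\qquad\text{as }m\to\infty,$$
*uniformly in $\varepsilon$ and in the choice of $\mathcal H_\varepsilon$ and $w_\varepsilon$. In particular, for large $m$ the tax $\xi^{Z^\circ}$ is not $2T\varepsilon$-optimal.*

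*Proof.* Let $\alpha=\alpha^{Z^\circ}$. Comparing $Z^\circ$ with its clipped version, Lemma 2 and (5) give
$$V-V^P(\xi^{Z^\circ})\ge\frac\kappa2\Big(\frac1{(1+\kappa)^2}\,\mathbb E^\alpha\int_0^TD_t^2dt-K^2T\Big). \tag{13}$$

Let $\psi(d)=\max_{a\in A}(-ad)$. The difference $h(q,d)-\psi(d)$ is bounded: the supremum defining $h$ can be taken over $|z|\le K$, where $\ell$ is bounded and $\Pi(q+z)$ covers $A$. The difference $-d\,\Pi(q-d/(1+\kappa))-\psi(d)$ is also bounded, since it vanishes for $|d|\ge(1+\kappa)K$. Hence $h(q_t,D_t)+\alpha_tD_t$ is bounded by a constant depending only on $M,P,\kappa$.

By Section 3.3, (9) holds with $\eta\le T$. Rewriting it in terms of $W^\alpha$ gives
$$\Big|mf_0(X_T)+u+\int_0^T\sigma D_t\,dW_t^\alpha\Big|\le C,$$
where $C$ depends only on $M,P,\kappa,T$.

Since $\mathbb E[1/H_T^\alpha]\le c^2$, Cauchy–Schwarz gives $\mathbb E|\zeta|\le c\,\|\zeta\|_{L^2(\mathbb P^\alpha)}$. Together with Itô's isometry, this yields
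$$\sigma\Big(\mathbb E^\alpha\int_0^TD_t^2dt\Big)^{1/2}\ge\frac mc\,\inf_{s\in\mathbb R}\mathbb E|f_0(X_T)-s|-C .$$
As $b$ is bounded, Girsanov's theorem shows that $\log X_T$ has full support. So $f_0(X_T)$ is not a.s. constant, and the infimum is positive. The claim follows from (13). ∎

When $P\le\overline M$, the printed formula and (3) induce the same harvest rate. The loss comes entirely from compensating the agent for risk that no longer affects his effort.
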